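\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,cite,fullpage}
\usepackage{booktabs,tabularx}
\usepackage[T1]{fontenc}
\usepackage{lmodern,hyperref,microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{poc}{\begin{proof}[Proof of Claim~\theclaim]}{\end{proof}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\del}{\operatorname{del}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
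\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=*}

\title[Supersaturation at the van der Waerden threshold]{Repairing colourings of random sets\\ and supersaturation at the van der Waerden threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
R\"odl and Ruci\'nski found the order of the density $p_c$ at which
every $r$-colouring of the random set $[n]_p$ starts to contain a
monochromatic $k$-term progression. Their theorem locates the
transition up to a constant factor. In cyclic groups the transition
is known to be sharp, by arguments that supply a single monochromatic
progression with probability $1-o(1)$.

We prove that supersaturation begins at the threshold itself. At density
$(1+\varepsilon)p_c$, with probability at least
$1-\exp(-\varepsilon^Cnp_c)$, every $r$-colouring contains
$\varepsilon^Cnp_c$ disjoint monochromatic progressions. At density
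$(1-\varepsilon)p_c$, with high probability some colouring contains
none. Both statements hold for all $\varepsilon$ between
$\exp(-c\sqrt{\log n})$ and $1/2$, for any fixed number of colours,
and for every strictly balanced translation-invariant system.

The main step is a repair theorem: if a random set can be properly
coloured after deleting a small proportion of its points, then a
slightly sparser random set can be properly coloured with no deletion.
The proof does not use the sharp threshold criteria of Friedgut and
Bourgain.
\end{abstract}
\maketitle

\section{Introduction}

By van der Waerden's theorem~\cite{VDW}, every $r$-colouring of a long
interval $[n]=\{1,\ldots,n\}$ has a monochromatic $k$-term progression.
Averaging over short progressions then makes a positive proportion of
all $k$-term progressions monochromatic. In the dense setting, existence
therefore implies \emph{supersaturation}. The averaging argument breaks
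down in a sparse random set, all of whose bounded subsets can be coloured
without monochromatic progressions.

We study this issue for linear systems. Let $A\in\Z^{\ell\times k}$
have rank $\ell\ge1$ and $k\ge3$ columns. It is \emph{invariant} if its
columns sum to zero. Following Lou, Wang, Wu and Yan~\cite{LWWY}, we call
it \emph{regular} if its column submatrices satisfy
\begin{equation}\label{eq:regular}
 (k-1)\rank A[H]>\ell|H|\qquad(H\subseteq[k],\ 1\le|H|\le k-2).
\end{equation}
Among the invariant systems that have a solution with distinct
coordinates, these are the strictly balanced ones. Examples are $k$-term
progressions, affine copies of any set of $k$ integers, and every
single equation whose coefficients are nonzero and sum to zero. Put
\[
 d=k-\ell,\qquad m=\frac{k-1}{d-1},
\]
so that $m=k-1$ for progressions. From now on, all solutions of
$A\mathbf x=0$ have distinct coordinates. A colouring is \emph{proper}
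if no solution is monochromatic, and $X\to(A)_r$ means that $X$ has no
proper $r$-colouring.

Let $[n]_p$ contain each element of $[n]$ independently with probability
$p$. For large $n$, define $p_c=p_c(n,A,r)$ by
\[
 \Pr\bigl([n]_{p_c}\to(A)_r\bigr)=\tfrac12.
\]
The random Rado theorem of R\"odl and Ruci\'nski~\cite{RRvdW,RR} and
Friedgut, R\"odl and Schacht~\cite{FRS} gives $p_c=\Theta(n^{-1/m})$.
Lou, Wang, Wu and Yan~\cite{LWWY} recently found the same scale for
canonical solutions under unrestricted colourings. When $p$ is a
sufficiently large multiple of $p_c$, the method of~\cite{FRS} yields
supersaturation with exponentially small failure probability.

Much less is known close to $p_c$. For progressions in $\Z/n\Z$, the
threshold was shown to be sharp by Friedgut, H\`an, Person and
Schacht~\cite{FHPS} for two colours, and by Friedgut, Kuperwasser,
Samotij and Schacht~\cite{FKSS} in general. Their proofs rest on the
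criteria of Friedgut and Bourgain~\cite{Friedgut}. For fixed
$\varepsilon>0$, they give one monochromatic progression at density
$(1+\varepsilon)p_c$, with probability $1-o(1)$. Lee, Lee and
Seo~\cite{LLS} obtained sharp thresholds for a different kind of
property, such as Ramsey multiplicity in random graphs, in which a fixed
positive proportion of the configurations must be monochromatic.

Do the two kinds of transition meet? Conceivably there is a whole range
of densities in which some monochromatic solution is unavoidable, yet a
good colouring has only $o(np)$ of them. We show that there is no such
range.

\subsection{Repairing colourings of random sets}

Let $\del(X)$ be the least number of points whose deletion from $X$
leaves a properly $r$-colourable set. At $p=\Theta(n^{-1/m})$, the random
set has $\Theta(np)$ points and $\Theta(np)$ solutions, and
$\del([n]_p)$ lies within $O(\sqrt{np})$ of its mean in probability.
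Concentration alone cannot tell $\del=0$ from $\del=1$. Our main
structural result does so, after a small change of density.

\begin{theorem}[Repair theorem]\label{thm:repair}
Let $A$ be regular and invariant, let $r\ge2$, and let $0<c_1<c_2$.
There are $a,c>0$ such that for every $\alpha>0$ there is
$\varepsilon_0>0$ with the following property for all large $n$. If
$c_1\le pn^{1/m}\le c_2$, $e^{-c\sqrt{\log n}}\le\varepsilon\le\varepsilon_0$
and
\[
 \E\del([n]_p)\le\varepsilon^anp,
\]
then $[n]_{(1-\varepsilon)p}$ has a proper $r$-colouring with probability
at least $1-\alpha$.
\end{theorem}

The closest analogue concerns random $k$-SAT. The relation between its
satisfiability threshold and its minimum number of violated clauses was
studied by Coppersmith, Gamarnik, Hajiaghayi and Sorkin~\cite{CGHS}.
Gamarnik~\cite{Gamarnik} raised the corresponding question after the
proofs of the satisfiability conjecture by Carenini~\cite{Carenini} and
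OpenAI~\cite{OpenAI}; see Panchenko~\cite{Panchenko} for subsequent work.
We borrow from this literature the idea of deleting a variable and
comparing the shortened constraints with fresh random
ones~\cite{Friedgut,AM,Carenini,OpenAI}.

Those comparisons rely on the independence of the clauses. In a random
set, the points already determine all the constraints. The neighbours of
a deleted point remain arithmetically aligned, and the family of proper
colourings could be sensitive to this alignment. We deal with this by
forbidding a colour at a small proportion of the points. Once a point
has been deleted, the aligned configuration that it leaves behind is one
of very many, far more than there are points in the sample. This
abundance takes the place of independence. The forbidden colours act
like the ghost field in the percolation argument of Aizenman and
Barsky~\cite{AB}. We compare their effect with a change of density, in
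the manner of Aizenman and Grimmett~\cite{AG}.

\subsection{Supersaturation at the threshold}

The contrapositive of Theorem~\ref{thm:repair} makes $\del$ linear just
above $p_c$, and concentration then applies.

\begin{theorem}[1-statement]\label{thm:one}
Let $A$ be regular and invariant, and let $r\ge2$. There are $C,c>0$
such that the following holds for all large $n$ and
$e^{-c\sqrt{\log n}}\le\varepsilon\le1/2$. With probability at least
$1-\exp(-\varepsilon^Cnp_c)$, every $r$-colouring of
$[n]_{(1+\varepsilon)p_c}$ contains at least $\varepsilon^Cnp_c$ pairwise
disjoint monochromatic solutions.
\end{theorem}

For fixed $\varepsilon$, both the number of solutions and the exponent
in the probability have the best possible order: the sample has
$\Theta(np_c)$ points and is empty with probability $e^{-\Theta(np_c)}$.
The theorem also shows that the Ramsey property survives the deletion of
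any set of fewer than $\varepsilon^Cnp_c$ points. Applying
Theorem~\ref{thm:repair} at $p_c$ itself gives the matching lower bound.

\begin{theorem}[0-statement]\label{thm:zero}
Let $A$ be regular and invariant, and let $r\ge2$. There is $c>0$ such
that, for $p\le\bigl(1-e^{-c\sqrt{\log n}}\bigr)p_c$,
\[
 \Pr\bigl([n]_p\to(A)_r\bigr)=o(1).
\]
\end{theorem}

The relative width of the critical window is thus smaller than every
negative power of $\log n$. Whether sharp Ramsey thresholds have
convergent constants is a well-known question~\cite{FKSS,Conlon}. For
our systems, it now reduces to a question in which errors of order
$o(np)$ are harmless.

\begin{corollary}\label{cor:limit}
Let $A$ be regular and invariant, and let $r\ge2$. If
$n^{1/m-1}\,\E\del([n]_{bn^{-1/m}})$ converges for every $b>0$, then
$n^{1/m}p_c$ converges.
\end{corollary}

We do not prove that these limits exist, and we do not expect the bound
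on the window to be optimal. Our argument uses invariance and a fixed
palette, so it covers neither Schur's equation nor canonical solutions.
Table~\ref{tab:history} places Theorem~\ref{thm:one} among the earlier
results.

\subsection{Organization}
Section~\ref{sec:hyper} outlines the proof and collects counting
estimates. Section~\ref{sec:trade} shows that a small loss of density
pays for many forbidden colours, and Section~\ref{sec:repair} uses them
to prove the repair theorem. Section~\ref{sec:thresholds} deduces the
threshold statements. Appendix~\ref{app:bad} treats the points with
atypical neighbourhoods.

\begin{table}[h]
\centering\footnotesize
\begin{tabularx}{\textwidth}{@{}>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}p{0.27\textwidth}ll@{}}
\toprule
Setting & Density & Solutions forced & Failure probability\\
\midrule
Partition-regular systems, $r$ colours~\cite{FRS}
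 & $Cn^{-1/m}$, $C$ large & $\Theta(np)$ & $e^{-\Theta(np)}$\\
Partition-regular systems, unrestricted colours~\cite{LWWY}
 & $Cn^{-1/m}$, $C$ large & one (canonical) & $e^{-\Theta(np)}$\\
Progressions in $\Z/n\Z$, $r$ colours~\cite{FHPS,FKSS}
 & $(1+\varepsilon)p_c$, $\varepsilon$ fixed & one & $o(1)$\\
Regular invariant systems, $r$ colours (Theorem~\ref{thm:one})
 & $(1+\varepsilon)p_c$, $\varepsilon\ge e^{-c\sqrt{\log n}}$
 & $\varepsilon^Cnp_c$ & $e^{-\varepsilon^Cnp_c}$\\
\bottomrule
\end{tabularx}
\vspace{0.1cm}
\caption{\footnotesize Ramsey-type 1-statements in random sets. For
general systems, $m$ denotes the density parameter of~\cite{RR}.}
\label{tab:history}
\end{table}

\section{The solution hypergraph}\label{sec:hyper}

Fix $A,r,c_1,c_2$ as in Theorem~\ref{thm:repair}. Constants may depend
on these, the letter $C$ may change its value, and $n$ is always large.
We use two known theorems, in the following special cases.

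\begin{theorem}[R\"odl--Ruci\'nski~\cite{RR}; see also~\cite{FRS,HT}]\label{thm:RR}
There are $b_0,b_1>0$ such that $\Pr([n]_p\to(A)_r)$ tends to $0$ if
$p\le b_0n^{-1/m}$ and to $1$ if $p\ge b_1n^{-1/m}$.
\end{theorem}

\begin{theorem}[Frankl--Graham--R\"odl~\cite{FGR}]\label{thm:FGR}
For every $\beta>0$ there is $\sigma>0$ such that, for large $n$, every
subset of $[n]$ of size at least $\beta n$ contains at least a
$\sigma$-proportion of the solutions in $[n]$.
\end{theorem}

\subsection{Proof overview and notation}

Call $p$ \emph{admissible} if $c_1/2\le pn^{1/m}\le c_2$. All estimates
are uniform over admissible $p$. Set
\[
 N=np,\qquad\eta=\frac1{k-1}.
\]
Then $n^{d-1}p^{k-1}=\Theta(1)$ and $N=\Theta(n^{\ell\eta})$.

Let $\cH$ be the $k$-uniform hypergraph on $[n]$ whose edges are the
supports of solutions. Write $\deg(x)$ for the degree of $x$ in $\cH$,
and $\Delta_j$ for the largest number of edges through $j$ given points.
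For a subhypergraph $F$, let $|F|$ count its edges; a single point is
allowed as a connected subhypergraph. The \emph{cycle rank} of $F$ is
that of its point--edge incidence graph. We call $F$ \emph{cyclic} if
this rank is positive, and a \emph{tree} if it is connected and not
cyclic. Thus two edges with two common points form a cyclic hypergraph.
Points in a common edge are \emph{neighbours}. Neighbours and distances
refer to the hypergraph induced on the current sample.

A \emph{mark} on a point names a colour that the point should avoid.
We enforce only well-separated marks, so that they cause no local
contradiction. The proof has three steps.

\medskip
\noindent\textbf{Step 1: Trade density for marks (Section~\ref{sec:trade}).}
A new mark is costly only if the colour of its point is forced. To force
a colour, an edge needs at least two other forced points. Hence most of
the cost arises when forced points have positive density, and then
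Theorem~\ref{thm:FGR} makes unmarked points costly too. Lowering the
density by a factor $1-\varepsilon$ therefore pays for
$\Theta(\varepsilon N)$ marks, up to an error $O(\varepsilon^aN)$ with
$a$ as large as we wish.

\medskip
\noindent\textbf{Step 2: Delete only good points (Appendix~\ref{app:bad}).}
A point is good if it sees an unmarked tree of bounded degree around it.
The remaining points form small colourable clusters. We can therefore
move all deletions to good points, at a moderate cost.

\medskip
\noindent\textbf{Step 3: Amplify a single deletion (Section~\ref{sec:repair}).}
Add marks one at a time. If the number of necessary deletions stays at
$j\ge1$ for a long time, then $j$ different good points each have a large
influence. A good point can be exchanged for one mark on each of its
edges, with a choice of at least two positions in every edge. Small-set
expansion then shows that large influences are rare. So a set that needs
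one deletion soon needs linearly many, contrary to Steps~1 and~2.

\subsection{Degrees and short cycles}

\begin{lemma}\label{lem:degrees}
There is $K\ge1$ such that:
\begin{enumerate}
\item $K^{-1}\le\deg(x)p^{k-1}\le K$ for every $x\in[n]$;
\item $\Delta_jp^{k-j}\le Kn^{-\eta}$ for $2\le j\le k-1$; moreover
$\Delta_2p^{k-2}\le K/N$ and $\Delta_{k-1}\le K$;
\item for $x\ne x'$, at most $Kn^{d-2}$ sets $Y$ of size $k-1$ have both
$Y\cup\{x\}$ and $Y\cup\{x'\}$ in $\cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
Invariance gives $\ell\le k-1$. Hence~\eqref{eq:regular} shows that any
$k-2$ columns have rank $\ell$ and that no column is zero. Prescribing
the coordinates outside $H$ leaves at most $n^{|H|-\rank A[H]}$
solutions. For $1\le|H|\le k-2$, this exponent is at most $|H|/m-\eta$
by~\eqref{eq:regular} and integrality. It equals $0$, $d-2$ and $d-1$
for $|H|=1$, $k-2$ and $k-1$, respectively. This proves (ii) and the
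upper bound in (i).

The kernel of $A$ contains the all-ones vector, and no two coordinates
agree identically on it. So $[\lfloor n/2\rfloor]$ contains
$\Theta(n^d)$ solutions, lying in at least a constant times $n^{d-1}$
translation classes. Each class has a member in $[n]$ whose least or
greatest element is $x$. This gives the lower bound in (i).

For (iii), fix the positions of the points in the two solutions. The
rational vectors $(Y,x,x')$ satisfying both systems form a space of
dimension at most $d$, since $Y$ determines $x'$. This space contains the
all-ones vector. If it also contains a vector with $x\ne x'$, it projects
onto the plane of pairs $(x,x')$, with fibres of dimension at most $d-2$.
\end{proof}

We often build a subhypergraph one edge at a time, giving weight $p$ to
each new point. The edges with $j$ specified old points and $k-j$ new
points have total weight at most $\Delta_jp^{k-j}$.

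\begin{lemma}\label{lem:weights}
For fixed $s$ and every $x\in[n]$, the sum of $p^{|V(F)|-1}$ over the
connected $F\subseteq\cH$ with $x\in V(F)$ and $|F|\le s$ is $O_s(1)$.
The sum over those $F$ that are cyclic is $O_s(n^{-\eta})$.
\end{lemma}

\begin{proof}
Start from $x$ and add edges that meet the old points. Each step has
weight $O_s(1)$, which proves the first bound.

If $F$ is cyclic, let $e_1,\ldots,e_t$ be the edges on a shortest cycle
of its incidence graph. Then $e_t$ meets the union of the others in
between $2$ and $k-1$ points. Indeed, this is clear for $t=2$, and for
$t\ge3$ minimality gives exactly two points. Starting the construction
with $e_1,\ldots,e_t$, we see that all connected cyclic $F$ in $[2n]$
with $|F|\le s$ have total weight $O_s(n^{1-\eta})$. Each $F$ in $[n]$
through $x$ has $n$ translates in $[2n]$, and each translate arises from
at most $ks$ such $F$.
\end{proof}

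In particular, the ball of any fixed radius about $x$ in
$[n]_p\cup\{x\}$ has a size with bounded moments of every order.

\subsection{Expansion of small sets}

A \emph{branch at $x$} is a set $\beta$ of $k-1$ points with
$\beta\cup\{x\}\in\cH$. For $B\subseteq[n]$, put
\[
 w(B)=p\cdot\bigl|\{(x,\beta):x\in[n],\ \beta\subseteq B
 \text{ is a branch at }x\}\bigr|.
\]
The centre $x$ is not required to lie in the sample. We have
$\E w([n]_p)=\Theta(N)$. The next lemma says that every small subset of
the sample has much less than its proportional share.

\begin{lemma}\label{lem:expansion}
There are a constant $\gamma\in(0,1]$ and a nonnegative increasing set
function $\Gamma=\Gamma_{n,p}$ such that $\E\Gamma([n]_p)\le C/N$ and
\[
 w(B)\le|B|\bigl(|B|\,\Gamma(X)\bigr)^\gamma
 \qquad(B\subseteq X\subseteq[n]).
\]
\end{lemma}

\begin{proof}
For distinct $u,v\in X$, a \emph{link} from $u$ to $v$ is a pair
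$(x,\beta)$, where $\beta\subseteq X$ is a branch at $x$ containing $u$
and $v$. Its \emph{points} are those of $\beta$, and its \emph{inner}
points are those other than $u,v$. Let $W_{uv}$ be $p$ times the number
of these links, and let $W_{uu}=0$. Fix an even integer
$\lambda\ge2k/\eta$ and put
\[
 \Gamma(X)=\sum_{u,v\in X}\bigl((W^\lambda)_{uv}\bigr)^3,
 \qquad\gamma=\frac1{3\lambda}.
\]
The matrix $W$ is symmetric and $w(B)\le\one_B^{\mathsf T}W\one_B$.
For nonempty $B$, Jensen's inequality for the spectral measure, followed
by H\"older's inequality, gives
\[
 \Bigl(\frac{w(B)}{|B|}\Bigr)^\lambda
 \le\frac{\one_B^{\mathsf T}W^\lambda\one_B}{|B|}
 \le\bigl(|B|\,\Gamma(X)\bigr)^{1/3}.
\]

It remains to bound the expectation. It counts triples of walks from $u$
to $v$, each with $\lambda$ links, with weight $p$ for every link and
every distinct point. Fix one of the boundedly many coincidence patterns
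among the points. The choice of $u$ has weight $N$. A link with $j\ge1$
old points has weight $O(\Delta_jp^{k-j})$, and $j\le k-1$. This is
always $O(1)$, it is $O(n^{-\eta})$ if $j\ge2$, and it is $O(1/N)$ if
$j=2$.

Call a link \emph{private} if none of its inner points lies in another
link. Suppose that the second and third walks each have a private link.
Build the first walk, then build the other two from both ends, leaving
one private link of each until last. These two links have $j=2$, so the
pattern contributes $O(1/N)$.

Otherwise at least $\lambda$ links are not private. Build the walks in
turn from $u$. Each non-private link has an inner point $y$ lying in
another link. If $y$ is already old, our link has $j\ge2$. If not,
consider the next link containing $y$. Its starting point is not $y$,
because that point is $u$ or the endpoint of the preceding link. So this
later link has $j\ge2$. Each link is charged at most $k$ times, and hence
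at least $\lambda/k$ links have $j\ge2$. The pattern contributes
$O(Nn^{-2})=O(1/N)$.
\end{proof}

\section{Trading density for marks}\label{sec:trade}

A \emph{configuration} $\omega$ consists of a set $\Omega\subseteq[n]$
in which each point is \emph{plain} or \emph{marked}. A mark has a colour
in $[r]$ and a priority in $[0,1]$. In the model $\cM(p,h)$ we take
$\Omega=[n]_p$ and mark its points independently with probability $h$,
with uniform colours and priorities. A mark is \emph{leading} if no
neighbour has a mark of smaller priority. Priorities are almost surely
distinct, so an edge has at most one leading mark.

Let $D(\omega)$ be the least number of points whose deletion allows a
proper $r$-colouring of the rest in which every remaining point with a
leading mark avoids the colour of that mark. The leading marks are
determined before any deletion. This section proves the following.

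\begin{proposition}\label{prop:trade}
For every integer $a\ge1$ there are $\kappa\in(0,1/2]$ and $c,C>0$ with
the following property. Let $c_1\le pn^{1/m}\le c_2$ and
$e^{-c\sqrt{\log n}}\le\varepsilon\le1/2$, and set
$p'=(1-\varepsilon+\kappa\varepsilon)p$ and $h'=\kappa\varepsilon p/p'$.
Then $\omega\sim\cM(p',h')$ satisfies
\[
 \E D(\omega)\le\E\del([n]_p)+C\varepsilon^anp.
\]
\end{proposition}

Fix $a$; constants in this section may depend on it. Until the proof of
the proposition, $\omega\sim\cM(p,h)$, where $p$ is admissible and
\begin{equation}\label{eq:h-range}
 e^{-c_a\sqrt{\log n}}\le h\le\tfrac12
\end{equation}
for a sufficiently small $c_a>0$. Put $M=\lceil2a\log(1/h)\rceil$.

\subsection{Inserting points}

Call a random tuple $\mathbf y=(y_1,\ldots,y_s)$ of points \emph{spread}
if, for every nonempty $I\subseteq[s]$ and all points $z_i$,
\[
 \Pr\bigl(\mathbf y\text{ is injective and }y_i=z_i\text{ for all }i\in I\bigr)
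 \le(K'p)^{|I|}n^{-\eta}.
\]
Here $K'$ is a sufficiently large constant. Since $1/n=p/N$, independent
uniform points are spread. Prescribe a \emph{type} for each coordinate:
either plain, or marked with a given colour. Let $\omega\oplus\mathbf y$
be obtained by giving each $y_i$ its type, with a fresh uniform priority
if it is marked, overwriting its previous state.

\begin{lemma}\label{lem:insert}
Let $\mathbf y$ be spread, independent of $\omega$, and of length
$s\le kM$. Every measurable function $G$ with values in $[0,1]$ satisfies
\[
 \E\bigl[G(\omega\oplus\mathbf y)\one\{\mathbf y\text{ injective}\}\bigr]
 \le\E G(\omega)+h^a.
\]
\end{lemma}

\begin{proof}
For an injective tuple $\mathbf z$, let $E_{\mathbf z}$ be the event that
its points have the prescribed types in $\omega$. The left side equals
$\E[G\Lambda]$, where
\[
 \Lambda=\sum_{\mathbf z}\Pr(\mathbf y=\mathbf z)
 \frac{\one_{E_{\mathbf z}}}{\Pr(E_{\mathbf z})},\qquad\E\Lambda\le1.
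\]
Disjoint tuples contribute nothing to $\Var\Lambda$. Each type has
probability at least $hp/r$, and there are at most $s^{2j}$ ways for two
tuples to share $j$ points. Thus
\[
 \Var\Lambda\le\sum_{j=1}^ss^{2j}(K'p)^jn^{-\eta}\Bigl(\frac r{hp}\Bigr)^j
 \le n^{-\eta}e^{C\log^2(1/h)}\le h^{2a},
\]
by~\eqref{eq:h-range}. Finally $\E[G\Lambda]\le\E G+\sqrt{\Var\Lambda}$.
\end{proof}

\subsection{The cost of one point}

Call $x\in[n]$ \emph{free} if it has no marked neighbour in
$\Omega\cup\{x\}$. Inserting a free point, of any type, leaves the status
of the other marks unchanged. It increases $D$ by $0$ or $1$, and its
priority is irrelevant. Let $F_0(\omega)$ consist of the free points
outside $\Omega$ whose insertion as a plain point increases $D$. For
$i\in[r]$, define $F_i(\omega)$ in the same way for insertion with a mark
of colour $i$. Put
\[
 \mu=\frac{\E|F_0(\omega)|}n,\qquad
 f(\omega)=\frac1n\sum_{i=1}^r|F_i(\omega)|.
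\]
Let $\omega^x$ be $\omega$ with $x$ removed if it is present. Let
$\osc(x)$ be the largest absolute change in $D$ caused by inserting $x$
into $\omega^x$, over all types and priorities. Set
\[
 O=\frac1n\sum_x\E\osc(x),\qquad
 O'=\frac1n\sum_x\E\bigl[\osc(x)\one\{x\text{ is not free}\}\bigr].
\]
The square in the next estimate comes from the choice of two points in
each branch.

\begin{lemma}\label{lem:osc}
We have $O\le C(\mu+\E f^2)+Ch^a$ and $O'\le Ch(\mu+\E f^2)+Ch^a$.
\end{lemma}

\begin{proof}
We first describe how to sum over trees. A \emph{shape} $T$ is a rooted
$k$-uniform tree in which the $b_y$ child edges at each point $y$ are
ordered, as are the $k-1$ children within each edge. Define a random map
$\psi:V(T)\to[n]$ as follows. Send the root to $x$ with probability
$\pi(x)$ proportional to $\deg(x)$. Independently for each child edge at
$y$, choose a uniform edge through $\psi(y)$ and order its other points
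uniformly. By induction, every point has law $\pi$ and every edge is a
uniform ordered edge of $\cH$. Lemma~\ref{lem:degrees}(i) gives
$\pi(x)=\Theta(1/n)$.

A rooted tree in $\cH$ has $((k-1)!)^{|T|}\prod_yb_y!$ descriptions
$(T,\psi)$. Give it weight $n^{-1}p^{|V(T)|-1}$, shared equally between
them. By Lemma~\ref{lem:degrees}(i), a description receives at most
\begin{equation}\label{eq:tree-weight}
 C\wt(T)\Pr(\psi),\qquad\text{where }\wt(T)=\prod_y\frac{K^{b_y}}{b_y!}.
\end{equation}
For fixed $\rho$ and $\xi>0$,
\begin{equation}\label{eq:tree-sum}
 z_\rho=\sum_{T\text{ of depth at most }\rho}\wt(T)\xi^{|T|}<\infty,
\end{equation}
because $z_0=1$ and $z_{\rho+1}=\exp(K\xi z_\rho^{k-1})$.

Fix $x$, and let $L_j$ consist of the points at distance $j$ from $x$ in
$\Omega\cup\{x\}$. Let $J\ge1$ be least such that $L_j$ has no marks for
$j=J,J+1$. Call $x$ \emph{typical} if $J\le4a$ and the edges meeting
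$L_0\cup\cdots\cup L_{4a}$ form a tree with at most $M$ edges.

\begin{claim}\label{cl:atypical}
Points that are not typical contribute at most $Ch^a$ to $O$.
\end{claim}

\begin{poc}
Choose $x$ uniformly. If $J>4a$, there are $2a$ marks other than $x$
within distance $4a$. This has probability at most $Ch^{2a}$ by
Lemma~\ref{lem:weights}. The same lemma bounds the probability of a cycle
by $Cn^{-\eta}\le Ch^{2a}$. By~\eqref{eq:tree-weight}
and~\eqref{eq:tree-sum}, a tree with more than $M$ edges has probability
at most $Ce^{-M}\le Ch^{2a}$. Inserting $x$ affects only the constraints
at $x$ and the marks in $L_1$, so $\osc(x)\le1+|L_1|$. This has bounded
second moment, and Cauchy--Schwarz proves the claim.
\end{poc}

Now let $x$ be typical. Let $(T,\psi)$ be any description of the tree
formed by the edges meeting $L_0\cup\cdots\cup L_{J-1}$, and let
$\omega^\circ$ be $\omega$ with all points of this tree removed. We call
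the points of $L_J$ its \emph{leaves}. They lie in edges $e_1,\ldots,e_b$,
each consisting of a parent and $k-1$ leaves. Let $u_{i,1},u_{i,2}$ be
the first two leaves of $e_i$.

For $\mathbf c\in[r]^b$ and $\tau\in\{1,2\}^b$, insert the leaves in the
following order. First insert $u_{1,\tau_1},\ldots,u_{b,\tau_b}$ with
marks of colours $c_1,\ldots,c_b$. Then insert the other leaves as plain
points, in an order fixed by $T$. Write $\mathbf y_i$ for the first
$i-1$ marked leaves, and $\mathbf y_v$ for all leaves preceding a plain
leaf $v$. Define
\[
 G(\omega,\psi)=\sum_{\mathbf c,\tau}\Bigl(
 \sum_{i=1}^b\one\{u_{i,1},u_{i,2}\in F_{c_i}(\omega\oplus\mathbf y_i)\}
 +\sum_{v\text{ plain}}\one\{v\in F_0(\omega\oplus\mathbf y_v)\}\Bigr).
\]

\begin{claim}\label{cl:replace}
If $x$ is typical, then $\osc(x)\le G(\omega^\circ,\psi)$.
\end{claim}

\begin{poc}
Let $\omega'$ be $\omega^x$, or $\omega^x$ with $x$ inserted in any way.
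The marks of $\omega^\circ$ are at distance at least $J+2$ from $x$. They
therefore have the same status in $\omega'$ and in $\omega^\circ$, and
$D(\omega')\ge D(\omega^\circ)$.

The points of $\omega'$ in $L_0\cup\cdots\cup L_{J-1}$ have a proper
colouring that respects the leading marks. To see this, colour outwards
from the root. Each edge has a child without a leading mark, and this
child can be coloured differently from its parent. Let $c_i$ be the
colour of the parent of $e_i$, or any colour if that parent is absent.

At its insertion into $\omega^\circ$, every leaf is free, because its
neighbours then lie in $L_{J+1}$. Choose the $\tau_i$ successively so that
$D$ does not increase, whenever this is possible. After all the leaves
have been inserted, $D$ has increased by at most $G(\omega^\circ,\psi)$.
Combine an optimal deletion set and colouring for the resulting
configuration with the colouring just constructed. Each $u_{i,\tau_i}$
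is deleted or avoids $c_i$, so no surviving $e_i$ is monochromatic. Hence
$D(\omega^\circ)\le D(\omega')\le D(\omega^\circ)+G(\omega^\circ,\psi)$
for every choice of $\omega'$.
\end{poc}

\begin{claim}\label{cl:average}
Fix $J$ and a shape $T$ of depth at most $J$ with $|T|\le M$, and let the
random map $\psi$ be independent of $\omega$. Then
\[
 \E\bigl[G(\omega,\psi)\one\{\psi\text{ injective}\}\bigr]
 \le C^{|T|}(\mu+\E f^2+h^a).
\]
\end{claim}

\begin{poc}
Given the images of the points of depth less than $J$, the edges
$e_1,\ldots,e_b$ are independent. By Lemma~\ref{lem:degrees}, the
conditional probability that $j\ge1$ specified leaves of one edge take
specified distinct values is at most
\begin{equation}\label{eq:conditional}
 C\Delta_{j+1}p^{k-1}\le
 \begin{cases}Cp^jn^{-\eta},&j\le k-2,\\ Cp^j,&j=k-1.\end{cases}
\end{equation}
For $j=1$ it is at most $C/n$. The unconditional probability is at most
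\begin{equation}\label{eq:unconditional}
 \frac{\Delta_j}{|\cH|}\le
 \begin{cases}C/n,&j=1,\\ Cp^{j-1}n^{-1-\eta},&2\le j\le k-1.\end{cases}
\end{equation}
For $j=2$ it is at most $C/n^2$.

Consider a term of the first kind in $G$. Use the unconditional bound for
$e_i$ and the conditional bound for $e_1,\ldots,e_{i-1}$. The law of
$(\mathbf y_i,u_{i,1},u_{i,2})$ is then at most $C^i$ times that of
independent uniform points. Averaging over the last two points and
applying Lemma~\ref{lem:insert} to $f^2/r^2$, we bound the term by
$C^i(\E f^2+r^2h^a)$.

For a term of the second kind, specify the values of $v$ and of $j\ge1$
other leaves. If some edge contains two specified leaves,
use~\eqref{eq:unconditional} for that edge and~\eqref{eq:conditional} for
the others. If not, use~\eqref{eq:unconditional} for the edge of $v$; any
other specified leaf gains a factor $n^{-\eta}$
in~\eqref{eq:conditional}, since $k\ge3$. In both cases the probability
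is at most $(Cp)^jn^{-1-\eta}$. As $\pi(z)=\Theta(1/n)$, the tuple
$\mathbf y_v$ is spread conditionally on $v=z$, for every $z$. By
Lemma~\ref{lem:insert}, the term is at most
\[
 \sum_z\pi(z)\bigl(\Pr(z\in F_0(\omega))+h^a\bigr)\le C\mu+h^a.
\]
There are at most $C^{|T|}$ terms in all.
\end{poc}

For a fixed injective $\psi$, the states of the points in its image are
independent of $\omega^\circ$. Moreover, $\omega^\circ$ is distributed as
$\omega$ conditioned to avoid this image, an event of probability at
least $1/2$. So $\E G(\omega^\circ,\psi)\le2\E G(\omega,\psi)$. Sum over
$J\le4a$ and over all possible trees, using~\eqref{eq:tree-weight}. The
typical points contribute to $O$ at most
\[
 C\sum_{T\text{ of depth at most }4a}\wt(T)C^{|T|}(\mu+\E f^2+h^a).
\]
Together with~\eqref{eq:tree-sum} and Claim~\ref{cl:atypical}, this proves
the first estimate. If $x$ is not free, some point of the tree other than
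its root is marked. This gives an extra factor of at most $k|T|h$ in the
sum, and proves the second estimate.
\end{proof}

\subsection{From forced colours to conflicts}

If many points are forced to take one colour, they span many edges, and
each such edge is a conflict. A similar use of supersaturation appears
in~\cite{FHPS,FKSS}. We need a bound that is linear in $\mu$.

\begin{lemma}\label{lem:conflict}
For every $\beta>0$ there is $C_\beta$ such that
$\Pr(f>\beta)\le C_\beta(\mu+h^a)$.
\end{lemma}

\begin{proof}
Put $P=\Pr(f>\beta)$, and let $e=(y_1,\ldots,y_k)$ be a uniform ordered
edge, independent of $\omega$. By~\eqref{eq:unconditional},
$(y_1,\ldots,y_{k-1})$ is spread. By~\eqref{eq:conditional}, so is
$(y_1,\ldots,y_{j-1})$ conditionally on $y_j$, provided that $j\le k-1$.
Theorem~\ref{thm:FGR} gives $\sigma=\sigma(\beta/r)>0$ such that
\[
 \Pr\bigl(f>\beta\text{ and }e\subseteq F_i(\omega)
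 \text{ for some }i\in[r]\bigr)\ge\sigma P.
\]
Let $d_\omega(z)$ count the branches at $z$ inside $\Omega$. Summing over
branches and their types, and using Lemmas~\ref{lem:degrees}(i)
and~\ref{lem:insert}, we obtain
\[
 \E\bigl[d_\omega(y_k)\one\{f>\beta\}\bigr]\le K(P+h^a).
\]
Set $d_0=2K/\sigma$. The event $\{f>\beta,\ d_\omega(y_k)>d_0\}$ then has
probability at most $\sigma(P+h^a)/2$. Also, with probability
$1-O(n^{-\eta})$, no edge in $\Omega\cup e$ other than $e$ has two points
in $e$. Hence, with probability at least $\sigma P/2-Ch^a$, there is no
such edge, $d_\omega(y_k)\le d_0$, and $e\subseteq F_i(\omega)$ for some
$i\in[r]$.

On this event, insert $y_1,\ldots,y_k$ as plain points. Each is free at
its insertion. We claim that $D$ increases. Otherwise, an optimal
deletion set for the final configuration lies in $\Omega$, so all of $e$
is coloured. Some $y_j$ avoids colour $i$, and restricting to
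$\Omega\cup\{y_j\}$ contradicts $y_j\in F_i(\omega)$. Thus, for some $j$,
\[
 y_j\in F_0\bigl(\omega\oplus(y_1,\ldots,y_{j-1})\bigr).
\]
For each $j<k$, this has probability at most $C\mu+h^a$ by
Lemma~\ref{lem:insert}. For $j=k$, the point $y_k$ has at most $d_0+1$
branches in the enlarged configuration. The probability in this case is
therefore at most
\[
 \sum_z\frac{\pi(z)}{\deg(z)((1-h)p)^{k-1}}\,
 \E\bigl[d_\omega(z)\one\{z\in F_0(\omega),\ d_\omega(z)\le d_0+1\}\bigr]
 \le C(d_0+1)\mu.
\]
Adding these bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trade}]
Lemma~\ref{lem:osc} gives $\E f\le rO\le C_0(\mu+\E f^2+h^a)$. Take
$\beta=1/(2C_0)$ in
\[
 \E f^2\le\beta\,\E f+r^2\Pr(f>\beta).
\]
By Lemma~\ref{lem:conflict}, it follows that $\E f^2\le C(\mu+h^a)$. So
there is $C_1\ge1$ such that, throughout the range~\eqref{eq:h-range},
\begin{equation}\label{eq:linear}
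 O\le C_1(\mu+h^a),\qquad O'\le C_1(h\mu+h^a).
\end{equation}

Set $\kappa=1/(2C_1)$, and let $p$ now be as in the proposition. For
$\varepsilon^a\le s\le\varepsilon$, let $\omega(s)$ make each point plain
with probability $(1-s)p$ and marked with probability $\kappa sp$. Its
total density is admissible, and its proportion $h$ of marks satisfies
$\kappa s\le h\le2\kappa s\le\min\{\kappa,\varepsilon\}$. With
$c=c_a/(2a)$, condition~\eqref{eq:h-range} holds along the whole path.

Differentiate the product measure in $s$. The average cost of inserting
a marked point is at most $O$. The average cost of inserting a plain
point is at least $\mu-O'$. By~\eqref{eq:linear},
\[
 \frac1{np}\frac{\mathrm d}{\mathrm ds}\E D(\omega(s))
 \le\kappa O-\mu+O'
 \le(2\kappa C_1-1)\mu+2C_1h^a\le2C_1\varepsilon^a.
\]
At $s=\varepsilon^a$, deleting all the marked points shows that
$\E D(\omega(s))\le\E\del([n]_p)+\varepsilon^anp$. Integrating up to
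$s=\varepsilon$ completes the proof.
\end{proof}

\section{The repair theorem}\label{sec:repair}

Section~\ref{sec:trade} allowed additive errors. To detect a single
deletion we must now avoid them. We achieve this by restricting both the
marks that are enforced and the points that may be deleted.

\subsection{The pin process}

Let $p$ be admissible and $\Omega=[n]_p$. We use two constants $R\ge2$
and $g\ge R+2$, chosen in Appendix~\ref{app:bad}. At the times of a
Poisson process of rate $|\Omega|$, draw independent uniform
\emph{proposals} $(u,i)\in\Omega\times[r]$. If $u$ is already marked,
nothing happens. Otherwise $u$ receives a mark of colour $i$. This mark
is a \emph{pin} if
\begin{itemize}[leftmargin=*]
\item no earlier mark is within distance $R$ of $u$, and
\item $u$ lies in no connected cyclic subhypergraph of $\cH[\Omega]$ with
at most $R$ edges.
\end{itemize}
The \emph{state} $\omega_t$ at time $t$ records $\Omega$, the marked
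points with their colours, and the set of pins. This is a Markov process.
With the order of arrival as the order of priority, the marks at time $t$
follow $\cM(p,1-e^{-t})$, and every pin is a leading mark. Write $D_t$
for the value of $D$ on this configuration.

A \emph{$g$-star} consists of $g$ edges that share one point and are
otherwise disjoint. A \emph{witness} is a connected subhypergraph of
$\cH[\Omega]$ with at most $2g$ edges that is cyclic, contains a
$g$-star, or contains a marked point. A point of $\Omega$ is \emph{bad}
if it lies in a witness, and \emph{good} otherwise.

Let $U(\omega)$ be the least number of \emph{good} points whose deletion
allows a proper $r$-colouring in which every pinned point avoids the
colour of its mark. Set $U(\omega)=\infty$ if there is no such deletion.
A proposal can only add a pin and make points bad, so it never decreases
$U$. The next lemma is proved in Appendix~\ref{app:bad}.

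\begin{lemma}\label{lem:compare}
The constants $R,g$ and a constant $t_0\in(0,1]$ can be chosen so that
the following holds. For every $\alpha>0$ there is $C_\alpha$ such that,
for large $n$ and each $t\le t_0$, with probability at least $1-\alpha$,
\[
 U(\omega_t)\le C_\alpha N^{3/4}D_t^{1/4}.
\]
\end{lemma}

Our goal is to show that if $U$ starts above zero, it quickly becomes
linear. Recall $\gamma$ from Lemma~\ref{lem:expansion}.

\begin{proposition}\label{prop:growth}
For every $\alpha>0$ there is $C_\alpha$ such that, for large $n$ and all
$h,\delta\in(0,1]$,
\[
 \Pr\bigl(\Omega\to(A)_r\text{ and }U(\omega_h)\le\delta N\bigr)
 \le\alpha+C_\alpha h^{-g-1}\delta^{\gamma/8}.
\]
\end{proposition}

\subsection{Exchanging a point for pins}

Write $\omega-x$ for a state with the unmarked point $x$ removed, and
$\omega+u$ for the state after the proposal $(u,1)$.

\begin{lemma}\label{lem:exchange}
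Let $x$ be good in $\omega$, and let $\beta_1,\ldots,\beta_b$ be its
branches in $\Omega$.
\begin{enumerate}
\item The branches are disjoint and $b<g$. Each of their points has at
most $(kg)^R$ points within distance $R$.
\item Whatever the order in which the marks of $\omega$ arrive, removing
$x$ does not change which of them become pins. Every other point is good
in $\omega$ if and only if it is good in $\omega-x$.
\item Choose $u_i\in\beta_i$ for each $i$. Marks added to $\omega-x$ on
any of $u_1,\ldots,u_b$ become pins and do not affect the other marks,
wherever they are placed in the order of arrival. Moreover,
\[
 U(\omega)\le U(\omega-x+u_1+\cdots+u_b).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Two intersecting branches would give a witness containing $x$. So would
$g$ edges through a point within distance $R$ of $x$, together with a
path to $x$. This proves (i).

A connected subhypergraph with at most $R$ edges that contains a mark is
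a witness, and so avoids $x$. This gives the first assertion of (ii). The
second holds because no witness contains $x$.

For (iii), work in $\Omega\setminus\{x\}$. Suppose that $u_i$ is within
distance $R$ of a mark or of another $u_j$, or lies in a connected cyclic
subhypergraph with at most $R$ edges. Adding one or two edges through $x$
then gives a witness in $\omega$, a contradiction. This proves the first
assertion. Finally, take an optimal deletion set and colouring for
$\omega-x+u_1+\cdots+u_b$, if one exists. The deleted points are good in
$\omega$ by (ii). The points $u_i$ are bad, so they are not deleted, and
they avoid colour $1$. Giving $x$ colour $1$ proves the inequality.
\end{proof}

Fix $\alpha>0$. By Lemma~\ref{lem:expansion} and the inequalities of
Markov and Chebyshev, there is $C_\alpha$ such that the event
\[
 \cE=\bigl\{\Gamma(\Omega)\le C_\alpha/N,\ N/2+1\le|\Omega|\le2N\bigr\}
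\]
has probability at least $1-\alpha$. Define $\cE'$ in the same way with
lower bound $N/2$. Removing a point from a set in $\cE$ gives a set in
$\cE'$. On $\cE'$, after enlarging $C_\alpha$,
\begin{equation}\label{eq:expansion}
 w(B)\le C_\alpha|B|\,(|B|/N)^\gamma\qquad(B\subseteq\Omega).
\end{equation}

Let $B$ be any rule that assigns to each state $\omega$ a subset
$B(\omega)$ of its points. Call a good point $x$ \emph{$B$-blocked} if,
with its branches in a fixed order, there are $i\le b$ and
$u_1\in\beta_1,\ldots,u_{i-1}\in\beta_{i-1}$ such that
\[
 \beta_i\subseteq B(\omega-x+u_1+\cdots+u_{i-1}).
\]
The set on the right depends on pins that are aligned with $x$. The next
lemma shows that this dependence does little harm, because the modified
state is itself a reasonably likely state of the process.

\begin{lemma}\label{lem:switch}
For every rule $B$ and $0<t\le1$,
\[
 \E\bigl[\one_{\cE}\,|\{x:x\text{ is $B$-blocked in }\omega_t\}|\bigr]
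 \le Ct^{-g}\,\E\bigl[\one_{\cE'}\,w(B(\omega_t))\bigr].
\]
\end{lemma}

\begin{proof}
For each state $\omega$ in $\cE$ and each blocked $x$, choose
$i,u_1,\ldots,u_{i-1}$ as in the definition. Map $(\omega,x)$ to
$(\omega',x,\beta_i)$, where $\omega'=\omega-x+u_1+\cdots+u_{i-1}$. Then
$\omega'$ lies in $\cE'$ and $\beta_i\subseteq B(\omega')$.

Given the sample and its marked points, the order of arrival is uniform.
By Lemma~\ref{lem:exchange}(ii) and (iii), the pin sets of $\omega$ and
$\omega'$ have the same conditional probability. Hence
\[
 \frac{\Pr(\omega_t=\omega)}{\Pr(\omega_t=\omega')}
 =\frac p{1-p}\Bigl(\frac{re^{-t}}{1-e^{-t}}\Bigr)^{i-1}\le Cpt^{-g}.
\]
The state $\omega$ is recovered from $\omega'$, $x$ and the set
$\{u_1,\ldots,u_{i-1}\}$. This set lies in the union of the fewer than
$g$ branches at $x$ in $\omega'$. So the map is at most $2^{kg}$-to-one.
Summing over its image, and recalling the factor $p$ in the definition
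of $w$, proves the lemma.
\end{proof}

\subsection{The time spent at each level}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
Fix an integer $1\le j\le\delta N$, and put
\[
 s=\bigl\lceil\sqrt{N/j}\,\bigr\rceil,\qquad\theta=s^{-\gamma/4}.
\]
Let $S_i(\omega)$ be the probability that $U<j$ after $i$ further
proposals from the state $\omega$. It is non-increasing in $i$, and
$S_0=\one\{U<j\}$. Set $S=s^{-1}\sum_{i=0}^{s-1}S_i$.

The process crosses any given level at most once. Its holding times have
mean $1/|\Omega|$ and are independent of the sequence of proposals.
Consequently
\begin{equation}\label{eq:time}
 \int_0^\infty\E\bigl[S_0(\omega_t)-S_i(\omega_t)\bigm|\Omega\bigr]\,\mathrm dt
 \le\frac i{|\Omega|}.
\end{equation}

We use two rules. Let $B_1(\omega)$ consist of the points $u$ with
$S_0(\omega)-S_0(\omega+u)=1$. Let $B_2(\omega)$ consist of the points
$u$ that satisfy $S(\omega)-S(\omega+u)\ge\theta$ and have at most
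$(kg)^R$ points within distance $R$. We first show that, on $\cE'$,
\begin{equation}\label{eq:B-sizes}
 |B_1|\le r|\Omega|(S_0-S_1),\qquad
 |B_2|\le\frac{2r|\Omega|}{s\theta}(S_0-S_s).
\end{equation}
The first bound is immediate. For the second, let $S_i'(\omega,u)$ be the
probability that $U<j$ after $i$ random proposals followed by $(u,1)$.
Proposals never decrease $U$, so
\[
 S_i'(\omega,u)\le S_i(\omega),\qquad
 \sum_{u\in\Omega}\bigl(S_i(\omega)-S_i'(\omega,u)\bigr)
 \le r|\Omega|\bigl(S_i(\omega)-S_{i+1}(\omega)\bigr).
\]
If none of the random proposals is within distance $R$ of $u$, it makes
no difference whether $(u,1)$ comes first or last. For $u\in B_2$ and
$i<s$, this gives
\[
 |S_i(\omega+u)-S_i'(\omega,u)|\le\frac{s(kg)^R}{|\Omega|}\le\frac\theta2,
\]
since $s\le2\sqrt N$. Averaging over $i<s$ and summing over $u\in B_2$
proves~\eqref{eq:B-sizes}. Together with~\eqref{eq:expansion}, it yields
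\begin{equation}\label{eq:B-weights}
 w(B_1)\le C_\alpha N(S_0-S_1),\qquad
 w(B_2)\le\frac{C_\alpha N(S_0-S_s)}{(s\theta)^{1+\gamma}}
 \qquad\text{on }\cE'.
\end{equation}

Let $P_j(t)$ be the probability that $\cE$ holds, $U(\omega_t)=j$, and
$U$ still equals $j$ after the next $s$ proposals. On this event, an
optimal deletion set in the later state consists of $j$ good points. Each
such point $x$ is good in $\omega_t$, and none of the proposals is at
$x$. By Lemma~\ref{lem:exchange}(ii), the same proposals applied to
$\omega_t-x$ lead to a state with $U<j$. For given $\omega_t$ and $x$,
the probability of this is at most $S_s(\omega_t-x)\le S(\omega_t-x)$.
Hence
\begin{equation}\label{eq:pivotal}
 jP_j(t)\le\E\Bigl[\one_{\cE}\one\{U(\omega_t)\ge j\}
 \sum_{x\text{ good}}S(\omega_t-x)\Bigr].
\end{equation}

Suppose that $U(\omega)\ge j$ and that $x$ is good. By
Lemma~\ref{lem:exchange}(iii), both $S_0$ and $S$ vanish at
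$\omega-x+u_1+\cdots+u_b$, for every choice of $u_i\in\beta_i$. If $x$ is
not $B_1$-blocked, we can choose the $u_i$ successively so that $S_0$
never drops. Then $S_0(\omega-x)=0$, and so $S(\omega-x)=0$. If $x$ is
not $B_2$-blocked, Lemma~\ref{lem:exchange}(i) lets us choose them so
that $S$ drops by less than $\theta$ at each step. Then
$S(\omega-x)\le g\theta$. In all cases,
\[
 S(\omega-x)\le g\theta\,\one\{x\text{ is $B_1$-blocked}\}
 +\one\{x\text{ is $B_2$-blocked}\}.
\]
Substitute this into~\eqref{eq:pivotal} and apply Lemma~\ref{lem:switch},
then~\eqref{eq:B-weights} and~\eqref{eq:time}. We obtain
\[
 j\int_{h/2}^hP_j(t)\,\mathrm dt
 \le C_\alpha h^{-g}\bigl(\theta+\theta^{-1-\gamma}s^{-\gamma}\bigr)
 \le C_\alpha h^{-g}(j/N)^{\gamma/8}.
\]

There remain the times at which $U=j$ and $U$ increases within the next
$s$ proposals. As in~\eqref{eq:time}, their expected measure on $\cE$ is
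at most $2s/N\le4(jN)^{-1/2}$. Summing over the levels gives
\begin{align*}
 \int_{h/2}^h\Pr\bigl(\cE,\ 1\le U(\omega_t)\le\delta N\bigr)\,\mathrm dt
 &\le\sum_{1\le j\le\delta N}\Bigl(\frac4{\sqrt{jN}}
 +\frac{C_\alpha h^{-g}}j\Bigl(\frac jN\Bigr)^{\gamma/8}\Bigr)\\
 &\le C_\alpha h^{-g}\delta^{\gamma/8}.
\end{align*}
If $\Omega\to(A)_r$ and $U(\omega_h)\le\delta N$, then
$1\le U(\omega_t)\le\delta N$ throughout $[h/2,h]$. Divide by $h/2$ and
add $\Pr(\cE^c)\le\alpha$.
\end{proof}

\subsection{Completing the repair}

\begin{proof}[Proof of Theorem~\ref{thm:repair}]
The constants $g$ and $\gamma$ do not depend on $a$. Choose an integer
$a\ge32(g+2)/\gamma$, and take $\kappa,c,p',h'$ from
Proposition~\ref{prop:trade}. Run the pin process on $\Omega=[n]_{p'}$,
with $N=np'$, until the time $h$ defined by $1-e^{-h}=h'$. For
$\varepsilon_0$ small enough,
$\kappa\varepsilon\le h\le4\kappa\varepsilon\le t_0$.

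The hypothesis and Proposition~\ref{prop:trade} give
$\E D_h\le C\varepsilon^aN$. By Markov's inequality and
Lemma~\ref{lem:compare}, with probability at least $1-\alpha/2$,
\[
 U(\omega_h)\le\delta N,\qquad\text{where }\delta=C_\alpha\varepsilon^{a/4}.
\]
We may assume $\delta\le1$. Proposition~\ref{prop:growth}, applied with
$\alpha/4$, now gives
\[
 \Pr\bigl([n]_{p'}\to(A)_r\bigr)
 \le\frac{3\alpha}4+C_\alpha'\varepsilon^{a\gamma/32-g-1}
 \le\frac{3\alpha}4+C_\alpha'\varepsilon\le\alpha
\]
if $\varepsilon_0$ is small enough. Since $p'\ge(1-\varepsilon)p$, the
theorem follows by monotonicity.
\end{proof}

\section{The 0-statement and the 1-statement}\label{sec:thresholds}

Adding a point increases $\del$ by $0$ or $1$. When the points of $[n]_p$
are exposed one at a time, each martingale difference of $\del$ has the
form $(\xi-p)\zeta$, where $\xi$ is Bernoulli with mean $p$ and
$\zeta\in[0,1]$ is already determined. For $\lambda\ge0$, the inequality
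$e^{-y}\le1-y+y^2/2$ for $y\ge0$ gives
$\E e^{-\lambda(\xi-p)\zeta}\le e^{\lambda^2p/2}$. Therefore
\begin{equation}\label{eq:concentration}
 \Pr\bigl(\del([n]_p)\le\E\del([n]_p)-u\bigr)\le e^{-u^2/(2np)}
 \qquad(u\ge0).
\end{equation}
Since $\del([n]_{p_c})=0$ with probability $1/2$, this implies
\begin{equation}\label{eq:at-threshold}
 \E\del([n]_{p_c})\le2\sqrt{np_c}.
\end{equation}
By Theorem~\ref{thm:RR}, we may fix $c_1,c_2$ with
$c_1\le p_cn^{1/m}\le c_2/2$ for large $n$. Take $a$ from
Theorem~\ref{thm:repair}, and let $c$ be half of the constant there.

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Put $\varepsilon=e^{-c\sqrt{\log n}}$. By~\eqref{eq:at-threshold},
$\E\del([n]_{p_c})\le\varepsilon^anp_c$ for large $n$. For every fixed
$\alpha>0$, Theorem~\ref{thm:repair} then gives
$\Pr([n]_{(1-\varepsilon)p_c}\to(A)_r)\le\alpha$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
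Take $\varepsilon_0$ from Theorem~\ref{thm:repair} with $\alpha=1/4$. Put
$p=(1+\varepsilon)p_c$ and
$\varepsilon'=\min\{\varepsilon/2,\varepsilon_0\}$. Since
$(1-\varepsilon')p\ge p_c$, the conclusion of that theorem fails for $p$
and $\varepsilon'$. Hence $\E\del([n]_p)>(\varepsilon')^anp$.
By~\eqref{eq:concentration},
\[
 \Pr\bigl(\del([n]_p)\le(\varepsilon')^anp/2\bigr)
 \le\exp\bigl(-(\varepsilon')^{2a}np/8\bigr).
\]
In any colouring, deleting a maximal family of disjoint monochromatic
solutions leaves a properly coloured set. Such a family therefore has at
least $\del([n]_p)/k$ members. As $\varepsilon\le1/2$, all constant
factors can be absorbed into a power $\varepsilon^C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
Suppose that $\liminf n^{1/m}p_c<b<\limsup n^{1/m}p_c$. Along one
subsequence, $bn^{-1/m}\le p_c$, and the normalised expectation tends to
zero by~\eqref{eq:at-threshold}. Along another,
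$bn^{-1/m}\ge(1+\varepsilon)p_c$ for a fixed $\varepsilon>0$, and
Theorem~\ref{thm:one} keeps it bounded away from zero.
\end{proof}

\appendix
\section{Clusters of bad points}\label{app:bad}

We prove Lemma~\ref{lem:compare}. Throughout, $p$ is admissible and
$\Omega=[n]_p$. The first lemma determines $R$.

\begin{lemma}\label{lem:sparse}
There is an integer $K_1\ge1$ such that, with high probability, every
connected subhypergraph of $\cH[\Omega]$ with at most $\log n$ edges has
cycle rank at most $K_1$.
\end{lemma}

\begin{proof}
Explore such a subhypergraph $F$ from one of its points, and let $X$ be
the set of points discovered so far. If an edge of $F$ has between $2$
and $k-1$ points in $X$, add it; this is a \emph{closing step}. Otherwise
take the earliest discovered point that lies in an edge with $k-1$ points
outside $X$, and add that edge; this is a \emph{tree step}. Call a step
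\emph{special} if it is a closing step, or a tree step whose new points
also form an edge with a different point of $X$.

The point used in the tree steps only moves forward in the order of
discovery. So the kinds of the steps, and the points of attachment of the
tree steps, are recorded by a word of length $O(\log n)$ over four
letters. By Lemma~\ref{lem:degrees}, a tree step has weight at most $K$,
and a special step has weight at most
$C(k\log n)^kn^{-\eta}\le n^{-\eta/2}$. The expected number of
explorations with at least $K_2$ special steps is thus at most
$nC^{\log n}n^{-\eta K_2/2}$. This is $o(1)$ for a large constant $K_2$.

Suppose that there are fewer than $K_2$ special steps. Split the
exploration into runs, each consisting of a tree step and the closing
steps that follow it. Just before a run, every edge of $F$ not contained
in $X$ has at most one point in $X$. An edge completed during the run
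therefore has at least $k-1$ points among the at most $kK_2$ points found
in that run. There are $O(1)$ such edges, since $\Delta_{k-1}\le K$. A
run with no special step completes only its tree edge. Hence all but
$O(1)$ edges of $F$ come from tree steps, and those edges form a forest.
\end{proof}

Set $R=11K_1$. A \emph{cluster} is a component of the graph on the bad
points of $\omega_t$ in which neighbours are joined. In each cluster $Q$,
fix a maximal subset $Y_Q$ whose points are at mutual distance greater
than $4g$ in $\cH[\Omega]$. Put $\nu(x)=|Y_Q|$ for $x\in Q$, and
$\nu(x)=0$ if $x$ lies in no cluster.

\begin{lemma}\label{lem:clusters}
There are $g\ge R+2$ and $t_0\in(0,1]$ such that, for $t\le t_0$,
$x\in[n]$ and $2\le j\le\lceil\log n\rceil$,
\[
 \Pr(\nu(x)\ge j)\le pe^{-2j}.
\]
\end{lemma}

\begin{proof}
In this proof $C$ does not depend on $g$. Every point of $Q$ is within
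distance $4g$ of $Y_Q$. So $Y_Q$ becomes connected when points at
distance at most $8g+1$ are joined. If $\nu(x)\ge j$, there is therefore
a connected $F\subseteq\cH[\Omega]$ with at most $9gj$ edges that
contains $x$ and $j$ points of $Y_Q$. Choose a witness through each of
these $j$ points. These witnesses are pairwise disjoint.

Start with $X=\{x\}$. At each step, take the earliest discovered point
$y$ that lies in an edge $e$ of $F$ not contained in $X$, and add $e$. If
$e$ meets a chosen witness that was previously disjoint from $X$, add one
such witness $W$ as well. At the end, all the witnesses meet $X$. Each
edge meets at most $k$ of them, so at least $(j-1)/k\ge j/(2k)$ steps add
a witness. As before, the kinds of the steps and their points of
attachment have at most $C^{gj}$ possible records.

A step with no witness has weight at most $K+o(1)$. Now consider a step
with a witness, giving a marked point an extra factor $t$. By
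Lemmas~\ref{lem:degrees} and~\ref{lem:weights}, the steps in which $e$
has two old points, or $e\cup W$ is cyclic, have total weight $o(1)$. In
the remaining cases $e\cup W$ is a tree with at most $2g+1$ edges that
meets $X$ only in $y$. If $W$ contains a mark, the weight is $O_g(t)$.
Otherwise the tree contains a $g$-star. There are at most $C^g$ rooted
ordered shapes, each of weight at most $C^g$. Each such tree is counted
at least $(g-1)!$ times, by reordering the child edges at the centre of
the star. A step with a witness thus has weight at most
\[
 \zeta=\frac{C^g}{(g-1)!}+O_g(t)+o(1).
\]
Provided that $\zeta\le1$, we obtain
$\Pr(\nu(x)\ge j)\le pC^{gj}\zeta^{j/(2k)}$. Choose first $g$ large and
then $t_0$ small.
\end{proof}

Let $b(y)$ be the number of points within distance $4g+1$ of
$y\in\Omega$. By Lemma~\ref{lem:weights},
$\E\sum_{y\in\Omega}b(y)^q=O_q(N)$ for every fixed $q$, so with high
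probability $\max_yb(y)=n^{o(1)}$. By Lemma~\ref{lem:clusters}, with high
probability $\nu(x)\le\log n$ for all $x$. A cluster $Q$ and its
neighbours together have at most $\sum_{y\in Y_Q}b(y)$ points. Hence,
with high probability, all clusters have size $n^{o(1)}$.

\begin{lemma}\label{lem:bad-colouring}
For $t\le t_0$, with high probability the bad points of $\omega_t$ have a
proper $r$-colouring that respects all the pins.
\end{lemma}

\begin{proof}
With high probability, every subhypergraph of $\cH[\Omega]$ with at most
$R$ edges is $r$-colourable. Indeed, a counterexample survives thinning
to density $\min\{p,b_0n^{-1/m}\}$ with probability bounded away from
zero, and Theorem~\ref{thm:RR} applies. Assume this, the conclusion of
Lemma~\ref{lem:sparse}, and the bound $n^{o(1)}$ on the cluster sizes.

Suppose that the bad points have no suitable colouring. Let $F$ be a
minimal family of edges on bad points with no such colouring. It is
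connected, so it lies in one cluster and has $n^{o(1)}$ points and edges.
Every point of degree one in $F$ is pinned, since otherwise it could be
coloured last to make its edge non-monochromatic.

Delete the points of degree one from the incidence graph of $F$, and call
the resulting graph $I$. Pins are at mutual distance greater than $2$. So
$I$ is connected and has minimum degree at least two. Moreover, of any
two intersecting edges of $F$, at least one has degree $k\ge3$ in $I$.
Thus every path on four vertices in $I$ has a vertex of degree at least
three.

Take a breadth-first spanning tree of $I$, and put
$\rho=\lfloor\log n/(4K_1+4)\rfloor$. At most $K_1$ edges of $I$ outside
this tree meet its first $\rho$ levels. Otherwise $K_1+1$ of them,
together with their paths to the root, would contradict
Lemma~\ref{lem:sparse}. There are therefore at least
$\rho/(2K_1+1)-1$ consecutive levels among the first $\rho$ that meet no
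such edge. Within these levels, the number of vertices at least doubles
every four levels. Since $I$ has only $n^{o(1)}$ vertices, these levels
are empty. So $I$ has cycle rank at most $K_1$.

It follows that $I$ has at most $2K_1$ vertices of degree at least three,
and that its other vertices lie on at most $3K_1$ paths with at most
three vertices each. Hence $|F|\le11K_1=R$. As $I$ has minimum degree at
least two, $F$ is cyclic. By the definition of a pin, $F$ then contains
no pin. So $F$ is not $r$-colourable, contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
By the estimates above and Markov's inequality, with probability at least
$1-\alpha$ the conclusion of Lemma~\ref{lem:bad-colouring} holds and
\[
 |\Omega|\le2N,\qquad\sum_x\nu(x)^2\le C_\alpha N,\qquad
 \sum_{y\in\Omega}b(y)^2\le C_\alpha N.
\]
Take a deletion set $X$ of size $D_t$ and a colouring as in the
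definition of $D$. This colouring respects the pins outside $X$, because
pins are leading marks. Let $Q^*$ be the union of the clusters that meet
$X$, and let $Y$ be the union of their sets $Y_Q$.

Recolour $Q^*$ using Lemma~\ref{lem:bad-colouring}. Delete
$X\setminus Q^*$ and all neighbours of $Q^*$ outside $Q^*$; all of these
points are good. Every surviving edge lies inside $Q^*$ or is disjoint
from it, so the resulting colouring is proper and respects the pins. By
Cauchy--Schwarz,
$|Y|\le\sum_{x\in X}\nu(x)\le(C_\alpha ND_t)^{1/2}$. A second application
gives
\[
 U(\omega_t)\le D_t+\sum_{y\in Y}b(y)
 \le D_t+(C_\alpha N|Y|)^{1/2}\le C_\alpha'N^{3/4}D_t^{1/4}.\qedhere
\]
\end{proof}

\end{document}
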